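\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Sym}{\operatorname{Sym}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\title[Del Pezzo surfaces and Kummer threefolds]{Rational curves on del Pezzo surfaces of degree 2 and Kummer threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
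Let $X$ be a del Pezzo surface of degree $2$ over a field of characteristic zero. Manin's unirationality construction uses the curves in $|-2K_X|$ with a triple point. They form a surface in the threefold $V$ of all rational curves in this linear system.

We show that the quotient of the complement of this surface by the Geiser involution is an open subset of the Kummer threefold of the Jacobian of the branch quartic. We deduce that $V$ is of general type, and that Manin's surface is the only uniruled surface in $V$. For very general $X$ this surface contains every rational curve of~$V$.
\end{abstract}

\keywords{Unirationality, del Pezzo surfaces, Severi varieties, Kummer varieties}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about families of rational curves on a del Pezzo surface $X$ of degree~$2$ over a field $\ka$ of characteristic zero. Such a surface is a double cover $\pi\colon X\to\Pro^2_{\ka}$ branched in a smooth quartic $B$. The involution $\gamma$ of this cover is the \textit{Geiser involution}. The surface is \textit{$\ka$-unirational} if there is a dominant rational map $\Pro^2_{\ka}\dashrightarrow X$. We call a curve \textit{rational} if it is geometrically integral and has geometric genus $0$.

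It is an old question whether $X(\ka)\neq\varnothing$ implies that $X$ is $\ka$-unirational. It comes up, for instance, in Trepalin's study of the quotients of $X$ (see the introduction of~\cite{Tr17}). The following theorem collects the results of Manin, of Salgado, Testa and V\'arilly-Alvarado, of Gao, and of Shramov.

\begin{theorem}[{\cite{Man74}, \cite{STV14}, \cite[Corollary 2]{Gao26}, \cite[Theorem 1.3]{Shr26}}]
\label{known}
Let $P\in X(\ka)$. Assume that either $\pi(P)\notin B$, or $\pi(P)$ is neither a hyperflex of $B$ nor a fixed point of an involution of $\overline{B}$. Then $X$ is $\ka$-unirational.
\end{theorem}

These results rest on Manin's construction. For a general point $x\in X$ there is a unique curve in $|-2K_X|$ with a triple point at $x$, and this curve is rational. Moving $x$ along a rational curve, one covers $X$ by a rational family of rational curves.

Manin's curves depend on two parameters, while the rational curves in $|-2K_X|$ depend on three. So one may hope that the remaining curves give other parametrizations of~$X$. We describe all of these curves.

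Let $V$ be the space of rational curves in $|-2K_X|$. Let $M\subset V$ be \textit{Manin's surface}, formed by the curves with a triple point, and put $V^{\circ}=V\setminus M$. Let $J$ be the Jacobian of $B$, and let $\Km=J/\{\pm1\}$ be its Kummer threefold. Our main result is as follows.

\begin{theorem}
\label{main}
Let $X$ be any del Pezzo surface of degree $2$ over a field $\ka$ of characteristic zero.
\begin{enumerate}
\item The space $V$ is a geometrically irreducible threefold, and $V^{\circ}$ is a smooth dense open subset of $V$.
\item There is an open embedding, defined over $\ka$, of $V^{\circ}/\langle\gamma\rangle$ into the smooth locus of~$\Km$.
\item The threefold $V$ is of general type.
\end{enumerate}
\end{theorem}

It follows that Manin's family cannot be replaced by any other.

\begin{corollary}
\label{surfaces}
Every irreducible surface in $\overline{V}$ that is not contained in $\overline{M}$ has positive geometric genus. In particular, it is not uniruled.
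\end{corollary}

By a theorem of Pirola \cite{Pir89}, the Kummer variety of a very general complex abelian threefold contains no rational curves. A very general principally polarized abelian threefold is the Jacobian of a plane quartic. So the assumption on $\Km$ in the next corollary holds for very general $B$.

\begin{corollary}
\label{unique}
Assume that $\rho(X)=1$ and that $\overline{\Km}$ contains no rational curves. Let $S\to C$ be a conic bundle over a smooth conic. Let $S\dashrightarrow X$ be a dominant rational map that sends a general fibre onto a curve of anticanonical degree at most~$4$. Then there is a nonconstant morphism $x\colon C\to X$ over $\ka$ such that the image of the fibre over a general point $c$ is Manin's curve with a triple point at $x(c)$.
\end{corollary}

Theorem \ref{main} also describes the $\ka$-points of $V^{\circ}$. Let $U\subset\Km$ be the image of~$V^{\circ}$.

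\begin{corollary}
\label{points}
Every curve in $V^{\circ}(\ka)$ gives a $\ka$-point, not killed by $2$, on a quadratic twist of~$J$. Conversely, every $\ka$-point of $U$ comes from a rational curve defined over $\ka$ on a twist of $X$ by the Geiser involution.
\end{corollary}

\begin{remark}
\label{short}
These results do not answer the question on unirationality. The two cases excluded in Theorem \ref{known} are not settled here, and we prove nothing about rational curves of anticanonical degree greater than $4$.
\end{remark}

Irreducibility of $V$ is a special case of a theorem of Testa \cite{Tes09}; we get another proof of it. Spaces of rational curves on Fano hypersurfaces that are not uniruled were studied by Starr \cite{Sta03}, and by de Jong and Starr \cite{dJS04}. Our proof joins two classical ideas. The first is the correspondence between determinantal equations of a plane curve and line bundles on it (see \cite{Bea00}, and \cite{PRSS04} for sums of three squares). The second is the uniqueness of the triple point of Steiner's quartic surface (see \cite{Dol12}), of which Lemma \ref{net} is a version.

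The paper is organized in the following way. Section $2$ contains basic facts about $X$, $V$ and $\Km$. In Section $3$ we relate $\Km$ to the ways of writing the equation of $B$ as a quadratic form of rank $4$ in conics. In Section $4$ we attach such an expression to every curve of $V^{\circ}$, and show that it determines the curve up to~$\gamma$. In Section $5$ we find the $\gamma$-invariant curves, and prove Theorem \ref{main} and its corollaries. Section $6$ gives an example in which $V^{\circ}$ contains a rational curve.

\begin{notation}
We write $\kka$ for an algebraic closure of $\ka$, and $\overline{W}=W\otimes\kka$ for a variety~$W$. The Picard number of $X$ over $\ka$ is $\rho(X)$. We put $H=-K_X$, and write $K_B$ for the canonical class of $B$. The space of forms of degree $d$ in $x$, $y$, $z$ is $S_d$. Unless stated otherwise, individual points, curves and forms are taken over $\kka$.
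\end{notation}

\section{Preliminaries}

\subsection{The linear system $|2H|$}

The surface $X$ is given in $\Pro_{\ka}(1:1:1:2)$ by an equation
$$
t^2=F(x,y,z),
$$
where $F$ is an equation of $B$, and $\gamma$ changes the sign of $t$. One has $H^2=2$ and
$$
H^0(X,2H)=S_2\oplus\langle t\rangle.
$$
So there are two types of curves in $|2H|$. A curve of \textit{type $I$} is given by $t=Q$ with $Q\in S_2$. The map $\pi$ sends it isomorphically onto the plane quartic $F=Q^2$. A curve of \textit{type $II$} is given by $Q=0$, and is a double cover of a conic.

The $\gamma$-invariant members of $|2H|$ are the curves of type $II$ and the curve $t=0$, which has genus $3$. Thus a rational curve in $|2H|$ is $\gamma$-invariant if and only if it has type~$II$.

\subsection{Rational curves}

We define $V$ as the open subscheme of the space of stable maps of genus $0$ and class $2H$ that consists of the maps $\nu\colon\Pro^1\to X$ birational onto their images. Such maps have no automorphisms, so $V$ carries a universal family. The points of $V$ correspond bijectively to rational curves $Y\in|2H|$.

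By deformation theory (see \cite[Section II.1]{Kol96}) every component of $V$ has dimension at least $H\cdot Y-1=3$. Moreover, $V$ is smooth of dimension $3$ at $\nu$ if $H^1(\Pro^1,\nu^*T_X)=0$.

A curve $Y\in V$ has arithmetic genus $3$. Hence either $Y$ has at most three singular points, all of multiplicity $2$, or it has a single singular point of multiplicity $3$.

\begin{lemma}
\label{smooth}
A curve of $M$ is determined by its triple point. The subset $V^{\circ}$ is open and dense in $V$, and is smooth of pure dimension $3$.
\end{lemma}

\begin{proof}
Two distinct integral curves with a common triple point have intersection number at least $9$, while $(2H)^2=8$. This gives the first assertion, and shows that the closed subset $M$ has dimension at most $2$. So $V^{\circ}$ is dense.

Let $Y\in V^{\circ}$. The differential of $\nu$ vanishes only at the singular branches of $Y$, and to order one at each of them. Thus it has $r\leqslant3$ zeros, and $\nu^*T_X$ is an extension of $\OO(2-r)$ by $\OO(2+r)$. Therefore $H^1(\Pro^1,\nu^*T_X)=0$.
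\end{proof}

For $Y\in V$ let $Z\subset Y$ be the subscheme defined by the conductor of the normalization~$\nu$. Since $Y$ is Gorenstein, $Z$ has length $3$ and its ideal in $\OO_Y$ is $\nu_*\OO(-D)$ with $\deg D=6$. At a double point with local equation $v^2=u^n$ this ideal is $(v,u^{\lfloor n/2\rfloor})$. So for $Y\in V^{\circ}$ the scheme $Z$ is curvilinear.

\subsection{The Kummer threefold}

Blow up the $64$ points of $J[2]$ on $\overline{J}$. The involution $-1$ then acts as a reflection along the exceptional divisors. The quotient is a resolution $\widetilde{\Km}\to\overline{\Km}$ with exceptional divisors $E_1,\ldots,E_{64}$, and the Hurwitz formula gives
\begin{equation}
\label{canonical}
K_{\widetilde{\Km}}\sim_{\mathbb{Q}}\frac12\sum_{i=1}^{64}E_i.
\end{equation}
Regular $2$-forms on $\overline{J}$ are invariant under $-1$, so they descend to regular $2$-forms on~$\widetilde{\Km}$.

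Let $B-B\subset J$ be the image of the difference map $B\times B\to J$, and put
$$
\Sigma=\{\xi\in J\mid 2\xi\in B-B\}.
$$

\begin{lemma}
\label{ample}
Every irreducible component of $\overline{\Sigma}$ is an ample divisor on $\overline{J}$.
\end{lemma}

\begin{proof}
The projectivization of $T_0J$ is the plane containing $B$. At a point $(c_1,c_2)$ with $c_1\neq c_2$ the differential of the difference map is injective, and its image corresponds to the line through $c_1$ and $c_2$. So $B-B$ is a surface, and its tangent planes at general points have no common nonzero vector. Hence only finitely many translations preserve $B-B$.

Multiplication by $2$ is \'etale and maps each component of $\overline{\Sigma}$ onto $B-B$. So each component is a divisor with finite stabilizer. Such a divisor is ample by \cite[Section 6, Application 1]{Mum70}.
\end{proof}

\section{Gram tensors}

\begin{definition}
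A \textit{Gram tensor} is an element $G\in\Sym^2S_2$ that is sent to $F$ by the multiplication map $\Sym^2S_2\to S_4$. The \textit{support} of $G$ is the smallest subspace $W\subset S_2$ with $G\in\Sym^2W$. The \textit{rank} of $G$ is the dimension of its support.
\end{definition}

The conics of the support have no common zero, because such a zero would be a singular point of $B$. Let $\mathcal{G}$ be the variety of Gram tensors of rank $4$.

\begin{proposition}
\label{gram}
There is a morphism $\lambda\colon\mathcal{G}\to\Km$ over $\ka$ that is injective on $\kka$-points and takes values in the smooth locus. If
\begin{equation}
\label{det}
G=A_{11}A_{22}-A_{12}A_{21},
\end{equation}
then the scheme $A_{11}=A_{12}=0$ is a divisor $\Delta$ of degree $4$ on $B$, and $\lambda(G)=\pm(\Delta-K_B)$.
\end{proposition}

\begin{proof}
Any $G\in\mathcal{G}$ can be written as in \eqref{det}, where the conics $A_{ij}$ form a basis of the support $W$. The matrix $(A_{ij})$ has rank one at every point of $B$. It therefore maps $B$ to the quadric $G=0$, which is $\Pro^1\times\Pro^1$. We get line bundles $L$ and $L'$ on $B$, generated by sections $s_1$, $s_2$ and $s'_1$, $s'_2$ respectively, such that
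$$
L\otimes L'\cong\OO_B(2K_B),\qquad A_{ij}|_B=s_is'_j.
$$
These bundles come from the two rulings of the quadric, so the unordered pair $\{L,L'\}$ depends only on $G$.

The form $F$ lies in the ideal $(A_{11},A_{12})$, and $F$ is irreducible. So these two conics have no common factor, and they cut out a subscheme $\Delta\subset B$ of length $4$. This is the zero scheme of $s_1$. Hence $\deg L=\deg L'=4$. We put $\xi=L-K_B$ and $\lambda(G)=\pm\xi$.

Restriction identifies $S_2$ with $H^0(B,2K_B)$, so the four products $s_is'_j$ are linearly independent. Suppose that $\xi=0$. Then $s_i$ and $s'_j$ are linear forms, and $A_{ij}=s_is'_j$ as polynomials. This gives $F=0$, which is absurd. So $\xi\neq0$, and $h^0(L)=h^0(L')=2$ by Riemann--Roch. If $2\xi=0$, then $L\cong L'$ and the products span a space of dimension at most~$3$. Thus $2\xi\neq0$, and $\lambda(G)$ is a smooth point of $\Km$.

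The point $\pm\xi$ determines the space $W$ together with its decomposition as the tensor product of $H^0(L)$ and $H^0(L')$. So it determines $G$ up to a scalar. The scalar is fixed by the condition that $G$ is sent to $F$. Hence $\lambda$ is injective.

Finally, a presentation \eqref{det} exists \'etale locally on $\mathcal{G}$, and gives local morphisms to~$J$. Their compositions with $J\to\Km$ do not depend on the presentation. So they descend to a morphism over $\ka$.
\end{proof}

\section{Rational curves and quadrics}

In this section we prove the following proposition.

\begin{proposition}
\label{curvetogram}
There is a morphism $V^{\circ}\to\mathcal{G}$ over $\ka$ whose nonempty fibres over $\kka$-points are, as sets, the orbits of $\gamma$.
\end{proposition}

\subsection{The quadric of a curve}

Let $Y\in V^{\circ}$ be given by a section $b\in H^0(X,2H)$. Let $N\subset H^0(X,2H)$ be the space of sections vanishing on $Z$. Since $H^1(X,\OO_X)=0$, the restriction to $H^0(Y,2H)$ is surjective with kernel $\langle b\rangle$. Therefore
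$$
N/\langle b\rangle\cong H^0\big(\Pro^1,\nu^*(2H)-D\big)\cong H^0\big(\Pro^1,\OO(2)\big).
$$
Up to a scalar there is exactly one quadratic relation between the elements of this three-dimensional space. Lift it to $q\in\Sym^2N$. The image of $q$ in $H^0(X,4H)$ vanishes on $Y$, so it equals $bb'$ for a unique $b'\in H^0(X,2H)$. Put
$$
R_Y=q-b\cdot b'\in\Sym^2H^0(X,2H).
$$
Another lift has the form $q+b\cdot n$ with $n\in N$, and then $b'$ is replaced by $b'+n$. So up to a scalar $R_Y$ depends only on $Y$. It is a quadric containing the image of $X$ in~$\Pro^6$.

\begin{lemma}
\label{shape}
The tensor $R_Y$ is a nonzero multiple of $t^2-G_Y$, where $G_Y$ is a Gram tensor of rank $4$. The map $\pi$ sends $Z$ isomorphically onto a scheme $T$ that is not contained in a line. The space $N_0$ of conics through $T$ has dimension $3$, and the following holds.
\begin{itemize}
\item If $Y$ is given by $t=Q$, then $Q\notin N_0$ and $G_Y-Q\cdot Q\in\Sym^2N_0$.
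\item If $Y$ is given by $Q=0$, then $Q\in N_0$ and $G_Y-Q\cdot Q'\in\Sym^2N_0$ for some conic $Q'\notin N_0$.
\end{itemize}
In both cases $N_0$ is a hyperplane in the support of $G_Y$.
\end{lemma}

\begin{proof}
Let $Y$ be of type $I$. Then $\pi$ identifies $Y$ with the integral quartic $F=Q^2$. One has $N=\langle t-Q\rangle\oplus N_0$, so $\dim N_0=3$. Choose a basis $n_0$, $n_1$, $n_2$ of $N_0$ in which the quadratic relation is $n_0n_2-n_1^2$. As polynomials,
$$
n_0n_2-n_1^2=c\,(F-Q^2)
$$
for some constant $c$.

Suppose that $c=0$. The $n_i$ are linearly independent, so by unique factorization $(n_0,n_1,n_2)$ is proportional to $(l^2,ll',l'^2)$ for independent linear forms $l$ and $l'$. Then $T$ is contained in the scheme defined by $(l,l')^2$. Both schemes have length $3$, so they coincide. This is impossible, since $Z$ is curvilinear.

Thus $c\neq0$. We get $R_Y=-c\,(t^2-G_Y)$, where
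$$
G_Y=Q\cdot Q+c^{-1}(n_0n_2-n_1^2)
$$
is a Gram tensor. If $Q\in N_0$, then the support of $G_Y$ has a common zero. So $Q\notin N_0$, and $G_Y$ has rank $4$. If $T$ lay on a line, then the equation of this line would divide all the $n_i$, and hence $F-Q^2$. This contradicts the integrality of $Y$.

Now let $Y$ be of type $II$. The conic $Q=0$ is smooth, and we identify it with $\Pro^1$. Its double cover $Y$ is integral and has geometric genus $0$. So $F$ restricts to the conic as
\begin{equation}
\label{tritangent}
\tau^2u_1u_2,
\end{equation}
where $\tau$ is a binary cubic form and $u_1$, $u_2$ are independent linear forms. The normalization is obtained by adjoining $t/\tau$, and the conductor is the ideal $(t,\tau)$. Therefore $T$ is the subscheme $\tau=0$ of the conic. It has length $3$, so it does not lie on a line.

Choose $m_1,m_2\in S_2$ restricting to $\tau u_1$ and $\tau u_2$. Then
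$$
N_0=\langle Q,m_1,m_2\rangle,\qquad N=N_0\oplus\langle t\rangle,
$$
and the quadratic relation is $t^2-m_1m_2$. One has $F=m_1m_2+QQ'$ for some conic $Q'$. So $R_Y=t^2-G_Y$, where
\begin{equation}
\label{gramII}
G_Y=m_1\cdot m_2+Q\cdot Q'.
\end{equation}
As before, $Q'\notin N_0$ because the support has no common zero. Hence $G_Y$ has rank~$4$.
\end{proof}

\begin{lemma}
\label{family}
The map $Y\mapsto G_Y$ is a morphism $V^{\circ}\to\mathcal{G}$ over $\ka$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}\to V^{\circ}$ be the universal curve, and let $\mathcal{Y}$ be its image in the smooth variety $X\times V^{\circ}$. Then $\mathcal{Y}$ is a relative Cartier divisor. Its fibre over a point $Y$ is supported on $Y$ and has class $2H$, so it equals $Y$.

For the finite morphism $\nu\colon\mathcal{C}\to\mathcal{Y}$ consider the trace map
$$
\nu_*\omega_{\mathcal{C}/V^{\circ}}\longrightarrow\omega_{\mathcal{Y}/V^{\circ}}.
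$$
On each fibre it is the identity at the generic point. So it restricts to the usual inclusion $\nu_*\omega_{\Pro^1}\subset\omega_Y\cong\OO_Y(H)$, whose image consists of the sections vanishing on $Z$. Twist it by $H$ and push it forward to $V^{\circ}$. We get a map of vector bundles of ranks $3$ and $6$. On each fibre this map is injective with image $N/\langle b\rangle$.

Hence the spaces $N$ form a subbundle of the trivial bundle with fibre $H^0(X,2H)$. The quadratic relations form the kernel of a surjection of bundles of ranks $6$ and $5$. So $q$, $b'$ and $R_Y$ can be chosen locally as regular functions of $Y$. By Lemma \ref{shape} the coefficient of $t^2$ in $R_Y$ does not vanish, and we obtain $G_Y$ after dividing by it.
\end{proof}

\subsection{Recovering the curve}

\begin{lemma}
\label{net}
Let $W$ be a four-dimensional space of conics with no common zero. Then at most one hyperplane of $W$ is the space of conics through a scheme of length $3$ that does not lie on a line.
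\end{lemma}

\begin{proof}
Suppose that $N_0\neq N'_0$ are two such hyperplanes, corresponding to schemes $T$ and~$T'$. They span $W$, so $T$ and $T'$ are disjoint.

The base scheme of the pencil $N_0\cap N'_0$ contains $T\cup T'$, which has length $6$. By B\'ezout's theorem the pencil has a fixed line. So it equals $\langle ll_1,ll_2\rangle$ for linear forms $l$, $l_1$, $l_2$, where $l_1$ and $l_2$ are independent.

Since $T$ does not lie on the line $l=0$, the ideal $(I_T:l)$ defines a nonempty subscheme of~$T$. This ideal contains $l_1$ and $l_2$. So the point $l_1=l_2=0$ belongs to $T$. For the same reason it belongs to $T'$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curvetogram}]
The morphism is given by Lemma \ref{family}. The construction of $R_Y$ commutes with $\gamma$, and $t^2-G_Y$ is $\gamma$-invariant. So $G_{\gamma Y}=G_Y$.

It remains to recover $Y$ from $G=G_Y$ up to $\gamma$. Let $W$ be the support of $G$. By Lemmas~\ref{shape} and~\ref{net} the hyperplane $N_0\subset W$ depends only on $G$. Choose $f\in W^*$ with kernel $N_0$, and regard $G$ as a symmetric bilinear form on $W^*$. By Lemma \ref{shape} we have
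$$
\begin{array}{lll}
G(f,f)=f(Q)^2\neq0,\quad & G(f,\cdot)=f(Q)\,Q\quad & \text{for type } I,\\[3pt]
G(f,f)=0, & G(f,\cdot)=\tfrac12 f(Q')\,Q\neq0\quad & \text{for type } II.
\end{array}
$$
Thus $G$ determines the type of $Y$. For type $II$ it determines $Q$ up to a scalar, and so it determines $Y$. For type $I$ it determines $Q^2=G(f,\cdot)^2/G(f,f)$, and so it determines the pair of curves $t=\pm Q$.
\end{proof}

\section{The Geiser involution}

Let $\kappa\colon V^{\circ}\to\Km$ be the morphism given by $\kappa(Y)=\lambda(G_Y)$. By Propositions \ref{gram} and~\ref{curvetogram} its nonempty fibres are the orbits of $\gamma$.

\begin{lemma}
\label{fixed}
The fixed locus of $\gamma$ on $V^{\circ}$ has dimension $2$, and $\kappa$ maps it into $\Sigma/\{\pm1\}$.
\end{lemma}

\begin{proof}
The fixed locus consists of the curves of type $II$. Let $Y$ be such a curve. By \eqref{tritangent} the conic $Q=0$ cuts out on $B$ a divisor
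$$
2T+c_1+c_2\sim2K_B,
$$
where $c_i$ is the point $u_i=0$. Apply Proposition \ref{gram} to \eqref{gramII} with $A_{11}=m_1$ and $A_{12}=Q$. We get $\kappa(Y)=\pm\xi$ for $\xi=T+c_1-K_B$. Then $2\xi=c_1-c_2$, so $\xi\in\Sigma$. The fibres of $\kappa$ are finite, so the fixed locus has dimension at most $2$.

Conversely, let $c_1\neq c_2$ be points of $B$. The group $J(\kka)$ is divisible, and every class of degree $3$ on $B$ is effective. So there is an effective divisor $T$ with $2T+c_1+c_2\sim2K_B$. This divisor is cut out by a conic. We claim that the conic is smooth if the pair $(c_1,c_2)$ is general.

Call a point of $B$ \textit{odd} for a line or a conic if the intersection multiplicity with $B$ at this point is odd. Our conic has exactly two odd points, so it is not a double line. Suppose that it consists of two distinct lines. A line has $4$, $2$ or $0$ odd points. The lines with $2$ odd points are tangent to $B$, and those with no odd points are finite in number. Two distinct lines share at most one odd point. So there are only two possibilities:
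\begin{itemize}
\item one line has $2$ odd points, and the other has none;
\item each line has $2$ odd points, and they share one of them.
\end{itemize}
Only finitely many tangent lines pass through a given point. Hence in both cases the conics form a family of dimension at most $1$. Since the conic determines $\{c_1,c_2\}$, the claim follows.

The preimage in $X$ of such a smooth conic is an integral curve. Its normalization is a double cover of the conic branched exactly at $c_1$ and $c_2$, so it is rational. A double cover of a smooth curve has no triple points, so this curve lies in $V^{\circ}$. Distinct unordered pairs give distinct curves. Therefore the fixed locus has dimension $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The morphism $\kappa$ is defined over $\ka$, so we may check all assertions over $\kka$.

By Lemma \ref{smooth} the variety $V^{\circ}$ is smooth of pure dimension $3$ and is dense in $V$. The fibres of $\kappa$ are finite, so each component of $V^{\circ}$ dominates $\Km$. These fibres are orbits, so $\gamma$ permutes the components transitively. By Lemma \ref{fixed} the involution $\gamma$ has a fixed point. This point lies on a unique component, which is therefore $\gamma$-invariant. Hence $V^{\circ}$ is irreducible. This proves $(1)$.

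The induced morphism $V^{\circ}/\langle\gamma\rangle\to\Km$ is injective and dominant, and its image lies in the smooth locus. In characteristic zero it is therefore birational. By Zariski's main theorem it is an open embedding. This proves $(2)$.

Choose a smooth projective compactification $\widetilde{V}$ of $V^{\circ}$ on which $\kappa$ extends to a morphism $h\colon\widetilde{V}\to\widetilde{\Km}$. Let $g\colon\widetilde{V}\to\Km$ be the induced morphism. It has degree $2$. By \eqref{canonical} one has
$$
K_{\widetilde{V}}\sim_{\mathbb{Q}}\Gamma,\qquad \Gamma=R+\frac12\sum h^*E_i,
$$
where $R$ is the divisor of zeros of the Jacobian determinant of $h$. A prime divisor contracted by $g$ is either contracted by $h$ or mapped onto some $E_i$. In both cases it lies in the support of the effective divisor $\Gamma$.

Let $\Phi\subset\widetilde{V}$ be the closure of a two-dimensional component of the fixed locus of $\gamma$ on~$V^{\circ}$, and put $A=g(\Phi)$. By Lemma \ref{fixed} the preimage of $A$ in $J$ is a union of components of $\Sigma$. So $A$ is an ample $\mathbb{Q}$-Cartier divisor by Lemma \ref{ample}.

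The morphism $g$ is ramified along $\Phi$. So $\Phi$ lies in the support of $R$, and it is the only prime divisor dominating $A$. Thus every component of $g^*A$ lies in the support of $\Gamma$, and $\Gamma-\varepsilon g^*A$ is effective for small $\varepsilon>0$. Since $g^*A$ is big, so is $K_{\widetilde{V}}$. This proves $(3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
Let $S$ be a smooth projective model of the given surface, chosen so that $\kappa$ induces a morphism $S\to\widetilde{\Km}$. This morphism is generically finite onto its image. So at a general point it is an immersion, with value outside the divisors $E_i$. The forms coming from $J$ generate $\Omega^2$ outside these divisors. Hence one of them pulls back to a nonzero regular $2$-form on $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
The image of the generic fibre is a rational curve $Y$ over the field $\ka(C)$. Since $\ka$ is algebraically closed in this field, the class of $Y$ is Galois invariant. The class $H$ is primitive and $\rho(X)=1$, so $Y$ has class $H$ or $2H$. The family is not constant, because $S$ dominates $X$.

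A rational curve in $|H|$ is the preimage of a tangent line of $B$. These lines form a curve of geometric genus $3$, which admits no nonconstant map from $C$. So $Y\in|2H|$, and we get a nonconstant map $C\dashrightarrow V$.

If its image met $V^{\circ}$, then $\kappa$ would send this image onto a rational curve in $\Km$. Hence $Y$ has a triple point. This point is unique, so it is defined over $\ka(C)$ and gives a morphism $x\colon C\to X$. By Lemma \ref{smooth} this morphism is not constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{points}]
Over the smooth locus of $\Km$ the map $J\to\Km$ is a torsor under $\{\pm1\}$. For $Y\in V^{\circ}(\ka)$ twist $J$ by the class of the fibre over $\kappa(Y)$. This fibre then splits, and its points are not killed by $2$.

Conversely, let $u\in U(\ka)$. The preimage of $u$ in $V^{\circ}(\kka)$ is a Galois invariant orbit of $\gamma$. If it is a single curve, then this curve is defined over $\ka$. Otherwise the Galois group acts on the orbit through a homomorphism to $\langle\gamma\rangle$. Both curves are defined over $\ka$ on the twist of $X$ by this homomorphism.
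\end{proof}

\section{An example}

For special surfaces the threefold $V^{\circ}$ does contain rational curves. The surface below has an involution that changes the sign of $z$, one of those whose quotients are studied in~\cite{Tr17}.

\begin{example}
Let $X$ be given by $t^2=x^4-y^4+z^4$. For a point $(\alpha,\beta)$ of the conic $\alpha^2-\beta^2=1$ with $\alpha\beta\neq0$ put
$$
Q_1=\alpha x^2+\beta y^2,\qquad Q_2=\beta x^2+\alpha y^2.
$$
Then $Q_1^2-Q_2^2=x^4-y^4$. So the curve $t=z^2+Q_1$ on $X$ is isomorphic to the plane quartic
$$
2Q_1z^2+Q_2^2=0.
$$
The forms $Q_1$ and $Q_2$ are squarefree and coprime. Hence this quartic is geometrically integral. The substitution $s=Q_2/z$ shows that it is birational to the conic $s^2+2Q_1=0$. It has three singular points, namely $(0:0:1)$ and the two points $z=Q_2=0$, so it has no triple point.

These curves form a rational curve in $V^{\circ}$. By Theorem \ref{main} its image is a rational curve in the Kummer threefold of the quartic $x^4-y^4+z^4=0$.
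\end{example}

\end{document}
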